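\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rolfsen}{Rolfsen's Problem}
\newtheorem*{melikhov}{Melikhov's Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Topological isotopy, claspers and nested solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rolfsen's problem (1974) asks whether topologically isotopic PL links must be PL isotopic.
Melikhov showed that in $S^3$ such links become indistinguishable by finite type invariants after suitable PL isotopies.
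We extend his theorem to a class of $3$-manifolds containing all compact aspherical oriented ones, with the conclusion of self $C_n$-equivalence for all $n$.
If the PL isotopies may depend on $n$, every oriented $3$-manifold is allowed.

We also answer Rolfsen's question affirmatively, in every $3$-manifold, for isotopies through intersections of nested solid tori, and in particular for isotopies through tame links.
The general case remains open.

Finally, we prove two of the five conjectures which, in Melikhov's reduction, stand between Rolfsen's problem and the separation of links by finite type invariants, and we disprove the Kirk--Livingston conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From topological isotopy to PL isotopy}
Links are PL unless they are called topological.
A {\it topological isotopy} is a homotopy through embeddings, and a {\it PL isotopy} is such a homotopy which is PL.
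The following question dates from 1974 \cite{Ro}.

\begin{rolfsen}
Are topologically isotopic PL links always PL isotopic?
\end{rolfsen}

The problem makes sense in any $3$-manifold.
The best result known to us concerns $S^3$.

\begin{melikhov}[\cite{M1}]
Topologically isotopic links in $S^3$ can be changed by PL isotopies into links on which all finite type invariants agree.
\end{melikhov}

Our first result contains this theorem.

\begin{mainthm}\label{A}
Let $L_0$ and $L_1$ be topologically isotopic links in an oriented $3$-manifold $M$.

(a) For each $n$, the link $L_0$ is PL isotopic to a link which is self $C_n$-equivalent to $L_1$.

(b) Suppose that each component of $L_0$ lifts to a knot in some covering space of $\Int M$ that embeds in $S^3$.
Then $L_0$ and $L_1$ are PL isotopic to links $L_0'$ and $L_1'$ which are self $C_n$-equivalent for all $n$ at once.
In particular, all finite type invariants, and all colored finite type invariants, agree on $L_0'$ and $L_1'$.
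\end{mainthm}

The terminology is recalled in \S\ref{basic}.
The hypothesis of (b) holds for every link if $M\subset S^3$.
It also holds for every link if $M$ is compact and aspherical.
Indeed, every cover of $\Int M$ with finitely generated fundamental group is then the interior of a compact manifold (see \cite[\S9]{Ca}), so a cover with cyclic fundamental group is an open ball or an open solid torus.

For $M=S^3$, self $C_n$-equivalence can also be extracted from Melikhov's proof by means of theorems of Massuyeau \cite{Ma} and Fleming--Yasuhara \cite{FY}.
That route depends on presenting links as closures of string links, which our proof does not need.

Neither theorem produces a PL isotopy unless one assumes a conjecture of Vassiliev's kind.
The next result does.
A topological link is {\it tubular} \cite{M3} if each of its components has arbitrarily small neighborhoods that are PL solid tori; in other words, each component is the intersection of a nested sequence of solid tori.
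Tame links are tubular, and so are many everywhere wild ones, such as the Bing sling.

\begin{mainthm}\label{B}
If two links in a $3$-manifold are connected by a topological isotopy through tubular topological links, then they are PL isotopic.
\end{mainthm}

The hypothesis concerns each level separately: the solid tori are not assumed to vary continuously, and the levels may be everywhere wild.
We have not found even the case of tame levels in the literature.

The closest earlier results are the following.
Invariants of F-isotopy (the relation generated by passing to satellites of winding number one) extend to tubular links \cite{M3}, but F-isotopy is strictly weaker than PL isotopy.
Melikhov proved by means of the Conway polynomial that the Bing sling is not isotopic to a PL knot through tubular knots \cite{M2}; we recover this in Remark \ref{sling}.
Melikhov and Repov\v s proved that a transfinite version of quasi-isotopy coincides with PL isotopy in $S^3$ \cite{MR2}.

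Not every topological knot is tubular (see \cite{M2}), and we do not solve Rolfsen's Problem in general.

\subsection{Quasi-isotopy and colored invariants}
The core of \cite{M1} is the theorem that colored type $n$ invariants of PL isotopy are preserved by $n$-quasi-isotopy.
It follows from the geometric statement below, which also underlies Theorem \ref{A}.

\begin{mainthm}\label{C}
If links $L$ and $L'$ in an oriented $3$-manifold are $n$-quasi-isotopic, then $L'$ is self $C_{n+1}$-equivalent to a link obtained from $L$ by tying in local knots.
\end{mainthm}

Kirk and Livingston conjectured that $2$-component links with $\lk=0$ have infinitely many linearly independent $\Z$-valued colored type $2$ invariants \cite[p.~1333]{KL}.
This is proposed in \cite[\S1.2]{M1} as an approach to the Isotopic Realization Problem.
The conjecture is false.

\begin{mainthm}\label{D}
For each $n$, the $\Z$-valued colored type $n$ invariants of $2$-component links in $S^3$ with $\lk=0$ form a finitely generated group.
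\end{mainthm}

\subsection{Elimination of conjectures}
For a link $A$ in $S^3$ let $K_A$ be the tuple of the knot types of its components.
We write $A\#K$ for $A$ with a tuple $K$ of local knots tied into its components.
The next theorem gives the exact geometric meaning of the conclusion of Melikhov's Theorem.

\begin{mainthm}\label{E}
Let $A$ and $B$ be $m$-component links in $S^3$.

(a) $A$ and $B$ are not separated by finite type invariants if and only if they are self $C_n$-equivalent for all $n$.

(b) The following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are not separated by finite type invariants of PL isotopy;
\item $A$ and $B$ are not separated by colored finite type invariants of PL isotopy;
\item $A$ and $B$ are PL isotopic to links not separated by finite type invariants;
\item $A\#K_B$ and $B\#K_A$ are self $C_n$-equivalent for all $n$.
\end{enumerate}
\end{mainthm}

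The analogue of (a) for string links follows from \cite{Ma} and \cite{FY}.
For closed links, (a) answers the integral form of a question of Habegger and Meilhan \cite[Problem 5.4]{HM}.
The following conjectures on knots and links in $S^3$ are considered in \cite{M1}.
\begin{itemize}
\item[(K)] Finite type invariants separate knots.
\item[(L)] Finite type invariants separate links.
\item[(L/K)] Finite type invariants of PL isotopy separate PL isotopy classes.
\item[(HM)] Links not separated by finite type invariants are connected, for each $n$, by a finite chain in which consecutive links are closures of string links not separated by type $n$ invariants.
\end{itemize}
It is shown there that (L) amounts to an affirmative solution of Rolfsen's Problem together with five further conjectures.
Whether (L) is equivalent to the conjunction of (K) and (L/K) is left open.
We settle this question and remove two of the five conjectures (see also Remark \ref{last}).

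\begin{corollary}\label{reduction}
(a) Conjecture {\rm (HM)} is true.

(b) {\rm (L)} holds if and only if both {\rm (K)} and {\rm (L/K)} hold.

(c) {\rm (L)} holds if and only if Rolfsen's Problem in $S^3$ has an affirmative solution and the following three statements hold in $S^3$:
\begin{itemize}
\item[\rm (K)] finite type invariants separate knots;
\item[\rm (Q1)] links that are $n$-quasi-isotopic for all $n$ are topologically isotopic;
\item[\rm (Q2)] links that are self $C_n$-equivalent for all $n$ are $n$-quasi-isotopic for all $n$.
\end{itemize}
\end{corollary}

\subsection{Organization of material}
\begin{itemize}
\item \S\ref{basic} fixes notation and lists the facts on claspers that we quote.
\item Theorems \ref{C} and \ref{A} are proved in \S\ref{quasi}.
\item \S\ref{combs} constructs an invariant of tubular isotopy in a solid torus, from which Theorem \ref{B} is deduced in \S\ref{proofB}. These two sections use no finite type invariants.
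\item Theorem \ref{D} is proved in \S\ref{proofD}.
\item Theorem \ref{E} and Corollary \ref{reduction} are proved in \S\ref{proofE}.
\end{itemize}

\section{Basic notions}\label{basic}

Links are ordered and oriented, and all links and isotopies lie in the interior of the ambient manifold.
PL isotopy of links is generated by ambient isotopy and tying in local knots (see \cite[\S1.3]{M1}).

A singular link with $r$ double points is identified with the signed sum of its $2^r$ resolutions.
An invariant with values in an abelian group is of {\it type $n$} if it vanishes on all singular links with $n+1$ double points.
It is of {\it colored type $n$} if it vanishes on those whose $n+1$ double points are all self-intersections of components.

We use the clasper calculus of Gusarov \cite{Gu} and Habiro \cite{Ha}.
A {\it $C_k$-tree} is a simple strict tree clasper of degree $k$.
It has $k+1$ disk leaves, each meeting the tangle in one point.
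A {\it $C_k$-forest} $F$ is a disjoint union of $C_k$-trees, and $L^F$ is the result of surgery on $L$ along $F$.
Surgery along one $C_k$-tree is a {\it $C_k$-move}, and a {\it self $C_k$-move} if all the leaves meet the same component.
Together with ambient isotopy these moves generate {\it (self) $C_k$-equivalence}.
We need the following facts.

\begin{itemize}
\item[(F1)] If tangles $L$ and $L'$ in a compact oriented $3$-manifold are $C_k$-equivalent, then $L'$ is ambient isotopic, fixing the boundary, to $L^F$ for some $C_k$-forest $F$ \cite[3.17]{Ha}. A $C_1$-move is a crossing change.
\item[(F2)] Passing an edge of a $C_k$-forest $F$ through $L$, or through any edge of $F$, preserves the $C_{k+1}$-equivalence class of $L^F$ \cite[4.3]{Ha}.
\item[(F3)] A $C_k$-move takes place in a ball that meets the link in $k+1$ arcs. It becomes an ambient isotopy in that ball if any of the arcs is erased \cite[3.4]{Ha}.
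\item[(F4)] The two tangles in that ball differ by a linear combination of singular tangles with $k$ double points \cite[\S6]{Ha}. Hence $C_{n+1}$-moves preserve type $n$ invariants, and self $C_{n+1}$-moves preserve colored type $n$ invariants.
\item[(F5)] The $C_k$-equivalence classes of $m$-component string links form a finitely generated nilpotent group $G_k(m)$ \cite[5.4]{Ha}. In particular, every knot has an inverse up to $C_k$-equivalence.
\item[(F6)] The image in $\Z G_k(m)$ of a singular string link with at least $qk$ double points lies in the $q$th power of the augmentation ideal \cite[6.10]{Ha} (see also \cite[\S5]{M1}).
\item[(F7)] Surgery along a $C_r$-tree with at least $k+1$ leaves on one component is a self $C_k$-equivalence \cite[Proposition 3.1]{FY}. Hence self $C_{k+1}$-equivalence implies self $C_k$-equivalence, and for $m$-component links so does $C_{mk}$-equivalence.
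\end{itemize}

\section{Proof of Theorems \ref{C} and \ref{A}}\label{quasi}

Let $f\colon\Theta\to M$ be a PL map of a closed $1$-manifold with exactly one double point $x$.
Following \cite{MR1}, we call $f$ an {\it $n$-quasi-embedding} if there are compact polyhedra $\{x\}=P_0,P_1,\dots,P_n\subset M$ and arcs $J_0,\dots,J_n\subset\Theta$ with two properties: $f^{-1}(P_i)\subset J_i$ for $i\le n$; and $P_i\cup f(J_i)$ lies in $P_{i+1}$ and is null-homotopic there for $i<n$.
We call it {\it strong} if $P_1,\dots,P_n$ can be taken to be $3$-balls.
A {\it (strong) $n$-quasi-isotopy} is a PL homotopy whose levels are embeddings, apart from finitely many (strong) $n$-quasi-embeddings.

\begin{theorem}[{\cite[Theorem 1.3]{MR1}, \cite[\S3]{M1}}]\label{approx}
For each $n$, every generic PL homotopy that is sufficiently close to a given topological isotopy is a strong $n$-quasi-isotopy.
\end{theorem}

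The next lemma adapts the induction of \cite[\S4]{M1}, which pushes singular links into a ball.
We push claspers instead.

\begin{lemma}\label{crossing}
Let $f$ be an $n$-quasi-embedding into an oriented $3$-manifold.
Let $L$ and $L'$ be links that differ from $f$ only within a sufficiently small ball around the double point.
Then $L'$ is obtained from $L$ by tying in local knots, self $C_{n+1}$-moves and ambient isotopies, all supported in a regular neighborhood of $P_n$.
\end{lemma}

\begin{proof}
Choose arcs $J_i^+$ slightly larger than the $J_i$, and thin regular neighborhoods $Q_i$ of the $P_i$ with boundaries transverse to $f$, in the order $J_n^+,Q_n,J_{n-1}^+,\dots,J_0^+,Q_0$.
In this way we ensure that $f^{-1}(Q_i)\subset\Int J_i^+$, and that for $i<n$ the set $Q_i\cup f(J_i^+)$ lies in $\Int Q_{i+1}$ and is null-homotopic there.
The small ball in the statement is $Q_0$.

For $i=0,\dots,n$ we construct a link $\Lambda_i$, obtained from $L$ by tying in local knots within $Q_i$, and a $C_{i+1}$-forest $F_i\subset\Int Q_i$ for $\Lambda_i$, such that $\Lambda_i^{F_i}$ is ambient isotopic to $L'$ with support in $Q_i$.
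The tangles $L\cap Q_0$ and $L'\cap Q_0$ are related by crossing changes.
So we can take $\Lambda_0=L$, with $F_0$ given by (F1).

Suppose that $\Lambda_i$ and $F_i$ are given, where $i<n$.
All leaves of $F_i$ meet the arc $\Lambda_i(J_i^+)$, and this arc lies in $Q_i\cup f(J_i^+)$.
Let $\beta$ be a thin regular neighborhood of the arc.
Then $\beta$ is a ball meeting $\Lambda_i$ in one unknotted arc, and $\beta\cup Q_i$ is null-homotopic in $\Int Q_{i+1}$.
After shrinking the leaves we may assume that they lie in $\Int\beta$.

Every loop in $F_i\cup\beta$ contracts in $\Int Q_{i+1}$.
Hence the trees of $F_i$ can be homotoped into $\Int\beta$ within $\Int Q_{i+1}$, keeping the leaves fixed.
By general position, this homotopy consists of isotopies and of passages of an edge through an edge or through $\Lambda_i$.
Let $F'\subset\beta$ be the resulting forest and put $\Lambda_{i+1}=\Lambda_i^{F'}$.
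This is $\Lambda_i$ with a local knot tied in $\beta$.
By (F2), applied in the manifold $Q_{i+1}$, the tangles $\Lambda_{i+1}\cap Q_{i+1}$ and $\Lambda_i^{F_i}\cap Q_{i+1}$ are $C_{i+2}$-equivalent.
Now (F1), applied in the same manifold, provides $F_{i+1}$.

Finally, $Q_n$ meets only one component of the link.
So surgery along $F_n$ consists of self $C_{n+1}$-moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Up to PL isotopy, passing a singular level of an $n$-quasi-isotopy changes the link only in an arbitrarily small ball around the double point.
By Lemma \ref{crossing}, $L'$ is therefore obtained from $L$ by ambient isotopies, self $C_{n+1}$-moves, and tying in and deleting local knots.
By (F5), deleting a local knot has the same effect, up to self $C_{n+1}$-equivalence, as tying in another one.
A local knot can be kept away from any given move, so all the local knots may be tied in first.
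\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (a) follows from Theorems \ref{approx} and \ref{C}.

For (b), let $h_t$ be the given isotopy, and let $M_j$ be the covering space provided for the $j$th component.
Fix an orientation preserving PL embedding $M_j\subset S^3$.
The isotopy of the $j$th component lifts to $M_j$.
Let $X_j$ and $Y_j$ be the knot types in $S^3$ of the initial and final levels of the lift.
Put $X=(X_1,\dots,X_m)$, $Y=(Y_1,\dots,Y_m)$ and
\[L_0'=L_0\#Y,\qquad L_1'=L_1\#X.\]
These links do not depend on $n$.

Fix $n\ge1$.
By Theorem \ref{approx}, $h_t$ is homotopic, keeping $L_0$ and $L_1$ fixed, to a strong $n$-quasi-isotopy made of ambient isotopies and crossing changes.
Replace each crossing change by the sequence of moves of Lemma \ref{crossing}.
That sequence is supported in a ball, so the $j$th component of the new homotopy still lifts to a homotopy from $X_j$ to $Y_j$.
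Let $K_j$ be the sum of all the local knots that get tied into the $j$th component, and let $K=(K_1,\dots,K_m)$.
Then $L_0\#K$ is self $C_{n+1}$-equivalent to $L_1$.

Let us follow the lifted knot in $M_j$.
Ambient isotopies lift to ambient isotopies, and a local knot lifts to one copy of the same local knot.
For a self $C_{n+1}$-move on the $j$th component, the $n+1$ lifted arcs are distributed among the lifts of the ball of the move.
If they all lie in the same lift, the lifted knot undergoes a $C_{n+1}$-move.
Otherwise its type does not change, by (F3).
Thus $X_j\#K_j$ is $C_{n+1}$-equivalent to $Y_j$.
Writing $\sim$ for self $C_{n+1}$-equivalence, we get
\[L_0'=L_0\#Y\sim L_0\#K\#X\sim L_1\#X=L_1'.\]
The assertion on invariants follows from (F4).
\end{proof}

\section{Combs in solid tori}\label{combs}

Let $\K\colon S^1\to M$ be a topological knot.
A {\it tube} around $\K$ is a PL solid torus $V$ such that $\K$ lies in $\Int V$ and generates $H_1(V)$.
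We orient the core of $V$ so that it is homologous to $\K$.
Since $\K(S^1)$ is a retract of some neighborhood, every sufficiently small solid torus neighborhood of $\K$ is a tube.
So a tubular knot has arbitrarily small tubes.
We write $U\Subset V$ for $U\subset\Int V$.

If $U\Subset V$ are tubes around $\K$, then $H_*(V\setminus\Int U,\,\partial U)\cong H_*(V,U)=0$.
Consequently:
\begin{itemize}
\item[($*$)] if a disk $\Delta\subset V$ meets $\partial U$ exactly in $\partial\Delta$, and $\partial\Delta$ is essential in $\partial U$, then $\Delta$ is a meridian disk of $U$.
\end{itemize}
The {\it geometric index} $w(U,V)$ is the least number of points in which a meridian disk of $V$ meets the core of $U$.
By Schubert's theorem \cite{Sch},
\[w(U',V)=w(U',U)\,w(U,V)\qquad\text{for }U'\Subset U\Subset V.\tag{S}\label{schubert}\]
If $w(U,V)=1$, then cutting $V$ along a minimizing disk shows that the core of $U$ is ambient isotopic in $V$ to the core of $V$ with a local knot.

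Let $V$ be a tube around $\K$.
An {\it $N$-comb} for $\K$ in $V$ consists of disjoint PL meridian disks $D_1,\dots,D_N$ of $V$ and disjoint closed arcs $J_1,\dots,J_N\subset S^1$ such that $\K^{-1}(D_i)\subset J_i$.
Let
\[\lambda(\K,V)=\sup\{N\mid\K\text{ has an $N$-comb in }V\}\le\infty.\]
After a slight enlargement of the arcs, a comb for $\K$ is also a comb for every knot sufficiently close to $\K$.
Measuring an object in a solid torus against disjoint meridian disks is an idea familiar from Bing's shrinking arguments \cite{Bi}.
Our aim is to show that $\lambda$ is preserved by isotopy through tubular knots.

\begin{lemma}\label{fine}
Let $V$ be a tube around a tubular knot $\K$.
For each $N$ there is a tube $U\Subset V$ with $\lambda(\K,U)\ge N$.
\end{lemma}

\begin{proof}
Choose disjoint arcs $J_1,\dots,J_N\subset S^1$ and disjoint PL balls $B_1,\dots,B_N\subset\Int V$ such that $\K$ meets $\Int B_i$ and $\K^{-1}(B_i)\subset J_i$.
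Embed $V$ in $S^3$.
The map $H^1_c\big(\K^{-1}(\Int B_i)\big)\to H^1(S^1)$ is onto.
So by Alexander duality there is a $1$-cycle $\gamma_i$ in $\Int B_i\setminus\K(S^1)$ with $\lk(\gamma_i,\K)=1$.
Let $U\Subset V$ be a tube that misses all the $\gamma_i$, with $\partial U$ transverse to the spheres $\partial B_i$.

For each $i$, some circle of $\partial B_i\cap\partial U$ is essential in $\partial U$.
Otherwise $\partial U$ contains a longitude $\ell$ disjoint from $\partial B_i$.
Being essential in $V$, it lies outside $B_i$, so $\lk(\gamma_i,\ell)=0$.
This is impossible, as $\ell$ is homologous to $\pm\K$ in $U$.

Remove the inessential circles from $\partial U$, innermost ones first, by surgering the spheres along the disks that these circles bound in $\partial U$.
This affects neither the essential circles nor the intersections with $\K$.
We get disjoint spheres, and for each $i$ one of those coming from $\partial B_i$ still meets $\partial U$.
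By ($*$), an innermost disk $D_i$ on that sphere is a meridian disk of $U$.
Since $\K^{-1}(D_i)\subset J_i$, these disks form an $N$-comb in $U$.
\end{proof}

In the next three lemmas $U\Subset V$ are tubes around a topological knot $\K$, and $C$ is the core of $U$.

\begin{lemma}\label{lower}
$\lambda(\K,V)\ge\min\{\lambda(\K,U),\,\lambda(C,V)\}$.
\end{lemma}

\begin{proof}
Let $(D_i,J_i)$ be an $N$-comb for $C$ in $V$, with the disks transverse to $C$.
By the uniqueness of regular neighborhoods we may assume that $U=C\times D^2$ and $D_i\cap U\subset J_i\times D^2$.
Let $E_1,\dots,E_N$ be the disks of an $N$-comb for $\K$ in $U$.
Thicken them to disjoint cylinders $E_i\times I$, so thin that their preimages under $\K$ still lie in disjoint arcs.

Any two systems of $N$ disjoint meridian disks of a solid torus are ambient isotopic.
So an isotopy of $U$ carries the cylinders $J_i\times D^2$ onto the cylinders $E_i\times I$, in some order.
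Extend it to $V$ by means of an outer collar of $\partial U$.
The images of the $D_i$ form an $N$-comb for $\K$ in $V$.
\end{proof}

\begin{lemma}\label{upper}
$\lambda(\K,V)\le\lambda(C,V)$.
\end{lemma}

\begin{proof}
Take an $N$-comb $(D_i,J_i)$ for $\K$ in $V$ such that $D=\bigcup D_i$ meets $\partial U$ transversely in as few circles as possible.

{\it Step I. All circles of $D\cap\partial U$ are meridians of $U$.}
If some are inessential in $\partial U$, take one that is innermost in $\partial U$.
Replace the disk that it bounds in $D$ by the disk that it bounds in $\partial U$, and push off $\partial U$.
No new intersections with $\K$ appear, so this contradicts minimality.
Next, $D_1$ meets $\K$, and hence meets $\partial U$.
By ($*$), an innermost disk on $D_1$ is a meridian disk of $U$.
All the other circles are parallel to its boundary.

{\it Step II. The dual graph.}
Call the components of $D\cap U$ {\it pieces}.
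They are planar surfaces, not necessarily disks.
Let $\Gamma$ be the graph whose vertices are the components of $U\setminus D$ and whose edges are the pieces.
The natural map $U\to\Gamma$ is onto on $\pi_1$, and the piece that is a meridian disk does not separate $U$.
Hence $\Gamma$ has exactly one cycle $Z$, and $\pi_1U\to\pi_1\Gamma$ is an isomorphism.
Let $e_1,\dots,e_r$ be the edges of $Z$, in the cyclic order given by the orientation of $\K$.

We claim that for each $i$ the pieces $e_k$ contained in $D_i$ are cyclically consecutive.
Indeed, in the universal cover $\tilde U$ the $e_k$ lift to a sequence $\tilde e_k$, $k\in\Z$.
Each $\tilde e_k$ separates the negative end of $\tilde U$ from $\tilde e_{k+1}$ and from the positive end.
Write $S^1=\mathbb R/\Z$, and let $s_k$ be the first time at which a fixed lift $\mathbb R\to\tilde U$ of $\K$ hits $\tilde e_k$.
Then $s_k<s_{k+1}$ and $s_{k+r}=s_k+1$.
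So $s_1,\dots,s_r$ occur on $S^1$ in this cyclic order, and $s_k\in J_i$ whenever $e_k\subset D_i$.
The claim follows because the $J_i$ are disjoint arcs.

{\it Step III. Rebuilding the disks.}
Identify $U$ with $C\times D^2$ so that the circles of $D\cap\partial U$ bound fibers.
A longitude $C\times\{\mathrm{pt}\}\subset\partial U$ determines a closed edge path in $\Gamma$, whose steps correspond bijectively to these circles.
This path is homotopic to $Z$, so it reduces to $Z$ by successive cancellations of backtracks.

Each cancellation pairs up two boundary circles {\it of the same piece}.
They cobound an annulus in $\partial U$ whose interior contains only circles paired up earlier.
Any two of these annuli are nested or disjoint.
Push their interiors into a thin collar of $\partial U$ in $U$, later ones deeper, so that they become disjoint.
The $r$ unpaired circles lie outside all these annuli.
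They belong to $e_1,\dots,e_r$ and occur in this cyclic order.
Cap them off with fibers of $C\times D^2$.

Replace $D\cap U$ by these annuli and caps.
The disks $D_i$ turn into disjoint embedded surfaces $D_i'$.
Each planar piece has been replaced by annuli and at most one disk with the same total boundary.
Abstractly, such a replacement is achieved by surgery along disjoint circles in the piece.
Therefore $D_i'$ consists of a disk $D_i''$ bounded by $\partial D_i$ and possibly some spheres.
The disk $D_i''$ meets $C$ only in the caps belonging to those $e_k$ that lie in $D_i$.
By Step II, the sets $D_i''\cap C$ lie in disjoint arcs of $C$.
Thus the $D_i''$ form an $N$-comb for $C$.
\end{proof}

\begin{lemma}\label{haken}
$\lambda(C,V)=\infty$ if and only if $w(U,V)=1$.
\end{lemma}

\begin{proof}
If a meridian disk meets $C$ once, then its parallel copies form arbitrarily large combs.

For the converse, let $X$ be the exterior of $C$ in $V$.
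It is irreducible, since $C$ lies in no ball in $V$.
By Haken's finiteness theorem (see \cite[Chapter III]{Ja}), there is an $N$ such that among any $N$ disjoint, connected, incompressible, $\partial$-incompressible, non-boundary-parallel surfaces in $X$, two are parallel.
Take an $N$-comb $(D_i,J_i)$ for $C$, transverse to $C$, with the least total number of intersections with $C$.
Put $F_i=D_i\cap X$.

If $\bigcup F_i$ had a compressing disk, its boundary would bound a subdisk of some $D_i$ that meets $C$.
Replacing this subdisk by the compressing disk would contradict minimality.
So the $F_i$ are incompressible.
In an irreducible manifold bounded by tori, a connected two-sided incompressible surface is either $\partial$-incompressible or a boundary-parallel annulus.
Each $F_i$ meets both components of $\partial X$, so it is not boundary-parallel, and hence it is $\partial$-incompressible.

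Thus some $F_i$ and $F_j$, $i\ne j$, are parallel.
The product region between them meets the torus around $C$ in $|D_i\cap C|$ disjoint annuli.
These give as many disjoint arcs of $C$, each running from $J_i$ to $J_j$.
Every such arc contains one of the two components of $C\setminus(J_i\cup J_j)$, so $|D_i\cap C|\le2$.
This number is odd, as $C$ generates $H_1(V)$.
Hence it is $1$.
\end{proof}

\begin{theorem}\label{invariance}
Let $\K_t$, $t\in[a,b]$, be an isotopy through tubular knots, and let $V$ be a tube around every $\K_t$.
Then $\lambda(\K_t,V)$ does not depend on $t$.
\end{theorem}

\begin{proof}
Fix $N$ and $s\in[a,b]$.
Lemma \ref{fine} gives a tube $U\Subset V$ around $\K_s$ with $\lambda(\K_s,U)\ge N$.
Let $C$ be its core.
For all $t$ close to $s$, the solid torus $U$ is a tube around $\K_t$, and $\lambda(\K_t,U)\ge N$.
For these $t$, Lemmas \ref{lower} and \ref{upper} give
\[\lambda(\K_t,V)\ge N\iff\lambda(C,V)\ge N.\]
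So the set of $t$ with $\lambda(\K_t,V)\ge N$ is open and closed in $[a,b]$, for every $N$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

Call a tube $V$ around a tubular knot $\K$ {\it tight} if $w(U,V)=1$ for every tube $U\Subset V$ around $\K$.
By (\ref{schubert}), every tube in the interior of a tight tube is tight.

\begin{lemma}\label{tight}
A tube $V$ around a tubular knot $\K$ is tight if and only if $\lambda(\K,V)=\infty$.
\end{lemma}

\begin{proof}
If $\lambda(\K,V)=\infty$, then $V$ is tight by Lemmas \ref{upper} and \ref{haken}.
If $V$ is tight and $N$ is given, take $U$ as in Lemma \ref{fine}.
Then $\lambda(\K,V)\ge N$ by Lemmas \ref{haken} and \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $L_t$, $t\in[0,1]$, be the isotopy.
By Lemma \ref{tight} and Theorem \ref{invariance}:
\begin{itemize}
\item[($**$)] a tight tube around a component of $L_s$ is a tight tube around the same component of $L_t$ for all $t$ close to $s$.
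\end{itemize}

Let $T$ be the set of all $t$ such that every component of $L_t$ has a tight tube.
For $t\in T$ these tubes can be chosen disjoint.
Let $\tau(t)$ be the PL isotopy class of the link formed by their cores.
It does not depend on the choice.
Indeed, two choices contain a common third one in their interiors, and by tightness its cores differ from those of either choice by local knots.
By ($**$), $T$ is open and $\tau$ is locally constant on $T$.

A regular neighborhood of a PL knot is a tight tube, by Lemma \ref{tight}.
So $0,1\in T$, and $\tau(0)$ and $\tau(1)$ are the classes of $L_0$ and $L_1$.
It remains to prove that $T=[0,1]$.

Suppose not, and let $s>0$ be the least number not in $T$.
Let $\K_t$ be any component of $L_t$, and let $V$ be a tube around $\K_s$.
It is a tube around $\K_t$ for all $t$ in some interval $(s-\delta,s]$.
For $t\in(s-\delta,s)$ choose a tight tube $U_t\Subset V$ around $\K_t$ and put $d(t)=w(U_t,V)$.
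Passing to a common smaller tube and using (\ref{schubert}), we see that $d(t)$ does not depend on the choice of $U_t$.
By ($**$) it is locally constant, and so it is equal to a constant $d$.

Now let $U\Subset V$ be any tube around $\K_s$.
It is also a tube around $\K_t$ for some $t\in(s-\delta,s)$, and we may choose $U_t\Subset U$.
Then (\ref{schubert}) gives $w(U,V)\le d$.
Hence there is a tube $U\Subset V$ around $\K_s$ for which the positive integer $w(U,V)$ is maximal.
By (\ref{schubert}) once more, this $U$ is tight.
The component was arbitrary, so $s\in T$, a contradiction.
\end{proof}

\begin{remark}\label{sling}
The proof that $T=[0,1]$ did not use that $L_1$ is PL.
Let $\K$ be the intersection of tubes $V_1\Supset V_2\Supset\dots$ with $w(V_{i+1},V_i)>1$ for infinitely many $i$.
Then $\K$ has no tight tube, so it is not isotopic to a PL knot through tubular knots.
For the Bing sling this is a theorem of \cite{M2}.
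\end{remark}

\section{Proof of Theorem \ref{D}}\label{proofD}

Let $G\subset G_{2n+2}(2)$ be the subgroup of classes of string links with $\lk=0$.
Being a subgroup of a finitely generated nilpotent group, $G$ is finitely generated.
Let $I$ be the augmentation ideal of $\Z G$.
Each $I^j/I^{j+1}$ is a quotient of $(G/[G,G])^{\otimes j}$, so the abelian group $\Z G/I^{n+1}$ is finitely generated.

Let $v$ be a $\Z$-valued colored type $n$ invariant of $2$-component links with $\lk=0$.
By (F7) and (F4), it is preserved by $C_{2n+2}$-equivalence.
So evaluating $v$ on closures defines an additive map $\bar v\colon\Z G\to\Z$, and $\bar v$ determines $v$.

A $2$-component string link $\sigma$ with $\lk=0$ is link homotopic to the trivial one \cite{HL}.
Hence $\sigma-1$ is a linear combination of singular string links with one double point, which is a self-intersection.
It follows that a product $(\sigma_0-1)\cdots(\sigma_n-1)$ of such elements is a linear combination of singular string links with $\lk=0$ and $n+1$ double points, all of them self-intersections.
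So $\bar v$ vanishes on these products, and they span $I^{n+1}$.
Thus $v\mapsto\bar v$ embeds the group in question in the finitely generated abelian group $\operatorname{Hom}(\Z G/I^{n+1},\Z)$. \qed

\section{Proof of Theorem \ref{E}}\label{proofE}

Fix $m$ and $k$, and let $G=G_k(2m)$.
Habegger and Lin \cite{HL} defined a left and a right action of $2m$-component string links on $m$-component ones.
They descend to actions of $G$ on the set $G_k(m)$.
Let $R$ and $S$ be the stabilizers of the trivial string link $1_m$ under the right and the left action, respectively.

\begin{theorem}[{Habegger--Meilhan \cite[Theorem 4.4]{HM}}]\label{orbits}
Closure induces a bijection between the orbits of the left action of $R$ on $G_k(m)$ and the $C_k$-equivalence classes of $m$-component links in $S^3$.
\end{theorem}

The left action of $G$ is transitive, since $(1_m\otimes\sigma)\cdot1_m=\sigma$, where $\otimes$ is juxtaposition.
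For $g\in G$ let $\cl(g)$ be the $C_k$-equivalence class of the closure of $g\cdot1_m$.
By Theorem \ref{orbits}, $\cl$ identifies the set of double cosets $R\backslash G/S$ with the set of $C_k$-equivalence classes of links.

Let $Z\subset G$ consist of the classes of the string links $1_m\otimes\kappa$, where $\kappa$ is $1_m$ with local knots.
It is a subgroup by (F5), and it is central because local knots slide along strands.
Multiplying $g$ by an element of $Z$ ties the corresponding local knots into $\cl(g)$.

Finite type invariants of string links were related to dimension subgroups by Massuyeau \cite{Ma}.
For closed links we need the following fact instead.

\begin{theorem}[Lennox--Wilson \cite{LW}]\label{cosets}
In a polycyclic group, and in particular in a finitely generated nilpotent group, the product of two subgroups is closed in the profinite topology.
\end{theorem}

\begin{proposition}\label{separate}
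Let $A$ and $B$ be $m$-component links in $S^3$.

(a) If $A$ is not $C_k$-equivalent to $B$, then they are separated by a finite type invariant with values in $\F_p$ for some prime $p$.

(b) If no link of the form $A\#K$ is $C_k$-equivalent to $B$, then this invariant can be chosen to be an invariant of PL isotopy.
\end{proposition}

\begin{proof}
Let $H=R$ in case (a) and $H=RZ$ in case (b).
Let $\cl(a)$ and $\cl(b)$ be the classes of $A$ and $B$.
The hypothesis says that $b\notin HaS$.
By Theorem \ref{cosets}, the set $HaS=H(aSa^{-1})a$ is profinitely closed.
So there is an epimorphism $\varphi\colon G\to Q$ onto a finite group with
\[\varphi(b)\notin\varphi(H)\varphi(a)\varphi(S).\]
Being nilpotent, $Q$ is the direct product of its Sylow subgroups.
Every subgroup of $Q$, and hence every double coset, is the product of its projections to the factors.
After composing $\varphi$ with one of these projections we may therefore assume that $Q$ is a $p$-group.

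Let $\chi\colon Q\to\F_p$ be the characteristic function of $\varphi(H)\varphi(a)\varphi(S)$.
For a link $L$ in the class $\cl(g)$ put $v(L)=\chi(\varphi(g))$.
This depends only on the double coset $HgS$.
So $v$ is a link invariant, and in case (b) it is unchanged by local knots.
Also $v(A)=1$ and $v(B)=0$.

Since $Q$ is a finite $p$-group, the $q$th power of the augmentation ideal of $\F_pQ$ is zero for some $q$.
A singular link with $qk$ double points is the closure of a singular string link $\sigma$ with $qk$ double points.
By (F6), the image of $1_m\otimes\sigma$ in $\F_pQ$ is zero.
The value of $v$ on the singular link is the value of the linear extension of $\chi$ on this image.
Hence $v$ is of type $qk-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
(a) Links not separated by finite type invariants are $C_k$-equivalent for all $k$ by Proposition \ref{separate}(a).
By (F7) they are then self $C_n$-equivalent for all $n$.
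The converse holds by (F4).

(b) By (F4), condition (4) implies (2) and (3), and each of these clearly implies (1).
Assume (1) and fix $k$.
By Proposition \ref{separate}(b), $A\#K$ is $C_k$-equivalent to $B$ for some $K$.
By (F3), the corresponding components of these links are $C_k$-equivalent, so $K_A\#K$ is $C_k$-equivalent to $K_B$, entry by entry.
Hence $A\#K_B$ is $C_k$-equivalent to $A\#K\#K_A$, and therefore to $B\#K_A$.
As $k$ is arbitrary, (F7) yields (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
(a) Links related by a (self) $C_{n+1}$-move are closures of string links related by such a move \cite[proof of Proposition 4.3]{HM}.
Now apply Theorem \ref{E}(a) and (F4).

For (b) and (c) we use Rolfsen's theorem that PL isotopic links $A$ and $B$ in $S^3$ with $K_A=K_B$ are ambient isotopic (see \cite[\S7]{M1}).
Under (K), links not separated by finite type invariants satisfy $K_A=K_B$.
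So, given (K), to prove (L) it suffices to show that such links are PL isotopic.

(b) By this observation, (K) and (L/K) imply (L).
Conversely, (L) contains (K), and it implies (L/K) by the implication (1)$\Rightarrow$(3) of Theorem \ref{E}(b).

(c) Assume (L).
Then (K) holds, and (Q2) follows from (F4).
By Theorem \ref{C} and (F4), links that are $n$-quasi-isotopic for all $n$ are not separated by finite type invariants of PL isotopy.
By (b) they are PL isotopic.
This gives (Q1) and, by Theorem \ref{approx}, an affirmative solution of Rolfsen's Problem in $S^3$.

Conversely, links not separated by finite type invariants are self $C_n$-equivalent for all $n$ by Theorem \ref{E}(a).
Then (Q2), (Q1) and the solution of Rolfsen's Problem show that they are PL isotopic.
\end{proof}

\begin{remark}\label{last}
Besides (HM), the conjecture of \cite[\S1.3]{M1} that has disappeared in Corollary \ref{reduction}(c) is the following.
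Suppose that for each $n$ two links are connected by a chain as in (HM), but with respect to type $n$ invariants {\it of PL isotopy} of string links.
Then the same holds with respect to colored type $n$ invariants of PL isotopy.
This conjecture is also true.
Its hypothesis implies condition (1) of Theorem \ref{E}(b), by evaluating link invariants on closures.
Condition (4) implies its conclusion, since local knots and self $C_{n+1}$-moves can be placed within string links.
\end{remark}

\end{document}
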